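\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\vA}{\mathcal A}
\newcommand{\vB}{\mathcal B}
\newcommand{\vC}{\mathcal C}
\newcommand{\vG}{\mathcal G}
\newcommand{\vO}{\mathcal O}
\newcommand{\vR}{\mathcal R}
\newcommand{\vU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Sub-exponential time-decay for $N$-body systems]
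{Gevrey estimates at $N$-body thresholds and the exact rate of
sub-exponential time-decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider selfadjoint or dissipative $N$-body Schr\"odinger operators whose
potentials have analytic tails of order $|x|^{-2\mu}$, $0<\mu<1$. At every
threshold where the clusters repel each other, we prove Gevrey estimates for
the resolvent and the absence of nearby resonances in a sector. The number of
clusters is arbitrary, and the threshold may be embedded, multiple, or an
eigenvalue. Local energies then decay like $e^{-ct^\beta}$,
$\beta=\frac{1-\mu}{1+\mu}$, which answers a question of Skibsted and Wang.
For Coulomb-type tails any $c<\kappa$ is allowed, where $\kappa$ is given
explicitly by a minimal central configuration of the clusters. This constant is
optimal at the lowest threshold. For particles with charges of one sign no
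energy cut-off is needed, and the constant is optimal for almost all strengths
of the short-range forces whenever a dominant subsystem has a ground state.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this article is the large time behavior of $e^{-itH}$ for
$N$-body Schr\"odinger operators with slowly decaying interactions. The main
example is
\begin{equation}\label{coul}
H=-\sum_{j=1}^N\frac{\Delta_{x_j}}{2m_j}
+\sum_{i<j}\Big(\frac{q_iq_j}{|x_i-x_j|}+W_{ij}(x_i-x_j)\Big),
\qquad x_j\in\bR^3,
\end{equation}
with the center of mass removed, where the $W_{ij}$ are real, bounded and
compactly supported. The decay of local energies is governed by the resolvent
near the thresholds, that is, near the eigenvalues of the subsystems.

In the one-body problem zero is the only threshold. The decay is polynomial for
quickly decreasing potentials (\cite{JK}) and for slowly decreasing attractive
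ones (\cite{FS}). A repulsive tail $|x|^{-2\mu}$, $0<\mu<1$, makes the spectral
density flat at zero (\cite{Y1,Na}). Under analyticity conditions, the local
decay $O(e^{-ct^\beta})$ with
\[
\beta=\frac{1-\mu}{1+\mu}
\]
and some $c>0$ was obtained by D.~Yafaev \cite{Y1} in dimension one.
X.~P.~Wang \cite{Wa} proved it in higher dimensions, and for complex
potentials, by means of Gevrey estimates of the resolvent. See also \cite{AW}.

Much less is known for $N\ge3$. Commutator methods give time-decay away from
thresholds (\cite{JMP}), and bound states at a threshold with Coulomb repulsion
are studied in \cite{Gri}. E.~Skibsted and X.~P.~Wang \cite{SW} analyze
two-cluster thresholds by reduction to an effective one-body operator. When the
lowest threshold is of this kind and the effective potential is positive and
slowly decreasing, they obtain a sub-exponential remainder estimate for the
heat semigroup \cite[Corollary 5.39]{SW}. In the remarks following that
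corollary they leave open whether a similar result holds for $e^{-itH}$ in the
$N$-body problem, and point to the possible accumulation of resonances at the
threshold.

We give a positive answer, at all thresholds with repulsion between the
clusters, and we compute the constant in the exponent. Consider for instance
\eqref{coul} with all $q_j>0$. We show that the projection $\Pi$ onto the bound
states, embedded ones included, has finite rank, and that for every cut-off
$\chi$ and every $c<\kappa$
\begin{equation}\label{intro}
\|\chi e^{-itH}(1-\Pi)\chi\|\le Ce^{-c|t|^{1/3}},\qquad
\kappa=\frac{3\sqrt3}{2}\Big(\frac{\pi^2}{2}\min IU^2\Big)^{1/3}.
\end{equation}
The minimum is taken over all decompositions into two or more clusters which
can be bound, and over all positions of these clusters regarded as point
charges. Here $U$ is their Coulomb energy and $I$ their moment of inertia about
the center of mass. No spectral assumption is made on $H$ or on its subsystems.
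The power $\frac13$ is always optimal, and Theorems \ref{th3} and \ref{th4}
concern the optimality of $\kappa$.

The upper bounds are proved by induction over subsystems, without reduction to
an effective operator. Following C.~G\'erard \cite{Ge}, we deform $H$
analytically along the vector field of G.~M.~Graf \cite{Gr}. As in \cite{Wa},
the central point is a weighted estimate which is uniform in the weight. In our
case coercivity is not available, since subsystems may have spectrum below the
threshold. It is replaced by a sectorial resolvent bound for the subsystems.
This bound also shows that the inter-cluster momenta are small, which is needed
to control localization errors when $\mu\ge\frac12$. The constant $\kappa$
comes from a complex exponential weight and the deformation angle
$\frac{\pi}{2(1+\mu)}$. The lower bounds start from a path integral estimate in
the spirit of \cite{CS}. To reach embedded thresholds we use subharmonicity in
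a coupling constant, an idea used for counting resonances by T.~Christiansen
\cite{Ch}. This step requires the upper bounds for dissipative operators.

Section 2 contains the assumptions and the results. The distorted operator is
constructed in Section 3. The Gevrey estimates are proved in Section 4 and the
time-decay in Section 5. Section 6 deals with lower bounds.

\medskip
\noindent\textbf{Notation.} We write $\w x=(1+|x|^2)^{1/2}$, $p=-i\nabla$,
$B_R=\{|x|<R\}$, $\bC_\pm=\{\pm\Im z>0\}$ and $R(z)=(H-z)^{-1}$. The scalar
product $\w{\cdot,\cdot}$ is linear in the first variable, $(u,u')=\int uu'$,
and $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. For a complex vector $y$,
$y^2$ is the bilinear square. A cut-off is a bounded function with compact
support. Finally $\gamma=\frac{2\mu}{1-\mu}$, so that $1+\gamma=\frac1\beta$,
and $c_\beta=\cos\frac{\pi\beta}2$.

\section{Statement of results}

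Let $X$ be a Euclidean space and $\{X^a\}$ a finite family of distinct
subspaces, stable under sums and containing $X^o=\{0\}$ and $X^*=X$. Let
$X_a=(X^a)^\perp$, write $x=x^a+x_a$, and write $b\le a$ if $X^b\subset X^a$.
Put $V_o=0$ and
\[
H=-\Delta+\sum_bV_b(x^b),\qquad
H^a=-\Delta^a+\sum_{b\le a}V_b(x^b),\qquad
I_a=\sum_{b\not\le a}V_b(x^b).
\]
The operator $H^a$ acts in $L^2(X^a)$, and $H^o=0$ on $\bC$. The real
eigenvalues of the $H^a$, $a\ne *$, are the \emph{thresholds}. Fix
$\mu\in\,]0,1[$ and set
\[
\Gamma^b_\ep=\{y\in X^b+iX^b;\ \Re\sqrt{y^2}>\ep|y|\},\qquad 0<\ep<1.
\]
For $\ep$ near $1$ this is a thin conic neighbourhood of $X^b\setminus\{0\}$.

\begin{definition}
We write $H\in\vA$ if the following holds for all $b\ne o$.

(i) $\Im V_b\le0$, and $V_b(y)-C_b|y|^{-1}$ is bounded for some $C_b\in\bR$,
with $C_b=0$ if $\dim X^b\le2$.

(ii) For some $\ep\in\,]0,1[$ and some $R_\ep$, $V_b$ extends holomorphically
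to $\Gamma^b_\ep\cap\{|y|>R_\ep\}$ and satisfies there
$V_b=U_b+o(|y|^{-2\mu})$ as $|y|\to\infty$. Here $U_b$ is holomorphic on
$\Gamma_\ep^b$, homogeneous of degree $-2\mu$, and real at real points.

We write $H\in\vA_\infty$ if in addition (ii) holds for every $\ep\in\,]0,1[$.
\end{definition}

The tails $U_b$ may vanish or be negative. With $\mu=\frac12$ the class
$\vA_\infty$ contains \eqref{coul}, and Yukawa potentials may be added.

An operator $H\in\vA$, with domain $H^2(X)$, is maximally dissipative. For
$E\in\bR$ let $\Pi_E$ be the orthogonal projection onto $\ker(H-E)$. It
commutes with $H$ and is the strong limit of $(E-z)R(z)$ as $z=E+iy$,
$y\downarrow0$. Put $\Pi=\sum_E\Pi_E$.

\begin{definition}
For $a<a'$ let
\[
g(a,a')=\inf_\omega\sum_{b\le a',\,b\not\le a}U_b(\omega^b),
\qquad g(a)=g(a,*),
\]
where $\omega$ runs over the unit vectors of $X^{a'}\cap X_a$ with
$\omega^b\neq0$ for all $b$ in the sum. An energy $\tau\in\bR$ is
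\emph{repulsive} if $g(a,a')>0$ whenever $a<a'$ and $\tau$ is an eigenvalue of
$H^a$. In this case let $g_\tau$ be the minimum of $g(a)$ over the $a\ne*$ for
which $\tau$ is an eigenvalue of $H^a$, and put
\[
\kappa(\tau)=c_\beta S(g_\tau),\qquad
S(g)=\min_{E>0}\Big(E+2\int_0^\infty(gs^{-2\mu}-E)_+^{1/2}\,ds\Big).
\]
An energy which is not a threshold is repulsive, with
$g_\tau=\kappa(\tau)=+\infty$.
\end{definition}

An energy which is repulsive for $H$ is repulsive for all subsystems. For
\eqref{coul}, a threshold is repulsive if in each of its channels the total
charges of the clusters are nonzero and have the same sign. The individual
$q_j$ may have both signs.

\begin{theorem}\label{th1}
Let $H\in\vA$ and let $\tau$ be repulsive. Then $\Pi_\tau$ has finite rank, and
a punctured real neighbourhood of $\tau$ contains no eigenvalue and no
threshold. There is $c>0$ such that for every cut-off $\chi$ the following
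holds with some $\delta,C>0$.

(a). $\chi R(z)\chi$ extends holomorphically from $\bC_+$ to
\[
\{0<|z-\tau|<\delta,\ -\delta<\arg(z-\tau)<\pi+\delta\}.
\]

(b). For $z\in\bC_+$ with $|z-\tau|<\delta$ and all $n\in\bN$,
\begin{equation}\label{gevrey}
\|\partial_z^n\,\chi R(z)(1-\Pi_\tau)\chi\|
\le C(\beta c)^{-n/\beta}\,(n!)^{1/\beta}.
\end{equation}

If $H\in\vA_\infty$, or if $\tau$ is not a threshold, one can take any
$c\in\,]0,\kappa(\tau)[$.
\end{theorem}

\begin{theorem}\label{th2}
Let $H\in\vA$.

(a). Assume that $H$ is selfadjoint. Let $f$ be a Gevrey function of order less
than $\frac1\beta$, whose support is compact and consists of repulsive
energies. There is $c>0$ such that for every cut-off $\chi$
\begin{equation}\label{decay1}
\|\chi e^{-itH}f(H)(1-\Pi)\chi\|\le C_\chi e^{-c|t|^\beta},\qquad t\in\bR.
\end{equation}
If $H\in\vA_\infty$, one can take any $c<\min_{\tau\in\supp f}\kappa(\tau)$.

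(b). Assume that all real energies are repulsive. Then $\Pi$ has finite rank,
the set of thresholds is finite, and there is $c>0$ such that for every cut-off
$\chi$
\begin{equation}\label{decay2}
\|\chi e^{-itH}(1-\Pi)\chi\|\le C_\chi e^{-ct^\beta},\qquad t>0.
\end{equation}
If $H\in\vA_\infty$, one can take any $c<\kappa(H):=\min_\tau\kappa(\tau)$.
\end{theorem}

At the lowest threshold the constant cannot be improved.

\begin{theorem}\label{th3}
Let $H\in\vA$ be selfadjoint and assume that $\Sigma=\inf\sigma_{\rm ess}(H)$
is repulsive. Then $\kappa(\Sigma)<\infty$, and there is a ball $B$ such that
\begin{equation}\label{lower}
\limsup_{t\to\infty}\,t^{-\beta}\log\|\chi e^{-itH}f(H)(1-\Pi)\chi\|
\ge-\kappa(\Sigma)
\end{equation}
for every cut-off $\chi$ equal to $1$ on $B$ and every bounded real Borel
function $f$ equal to $1$ near $\Sigma$.
\end{theorem}

Thus for $H\in\vA_\infty$ equality holds in \eqref{lower} when $f$ is a Gevrey
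function of order less than $\frac1\beta$ supported near $\Sigma$. It holds
with $f=1$ when Theorem \ref{th2} (b) applies and $\kappa(H)=\kappa(\Sigma)$.

In general $\kappa(H)$ may be attained only at embedded thresholds. We treat
this case under the following condition.

\smallskip
\noindent\textbf{(P)} \emph{There is a set $\vB$ of indices such that every
$X^a\neq\{0\}$ is a sum of spaces $X^b$ with $b\in\vB$. For $b\in\vB$, $U_b>0$
on $X^b\setminus\{0\}$. For $b\notin\vB$, $V_b$ has compact support.}

\smallskip
Under (P) all energies are repulsive. Call $a\ne*$ \emph{dominant} if $H^a$ has
a real eigenvalue and $c_\beta S(g(a))=\kappa(H)$. A selfadjoint $H^a$ is said
to have a ground state if $\inf\sigma(H^a)$ is an eigenvalue, isolated or not.

\begin{theorem}\label{th4}
Let $H\in\vA_\infty$ be selfadjoint and satisfy (P). Fix $\ell>2$ such that
$V_b(y)\ge0$ for $|y|\ge\ell-1$ and all $b$, and put
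\[
H(e)=H+\sum_{b\in\vB}e_b\,1_{\{|x^b|<\ell\}},\qquad e\in\bR^{\vB}.
\]
For almost every $e$ the following holds. If some dominant subsystem of $H(e)$
has a ground state, then
\begin{equation}\label{exact}
\limsup_{t\to\infty}\,t^{-\beta}\log\|\chi e^{-itH(e)}(1-\Pi(e))\chi\|
=-\kappa(H(e))
\end{equation}
for every cut-off $\chi$ which is equal to $1$ on some ball.
\end{theorem}

\begin{example}
Consider \eqref{coul} with all $q_j>0$, so that (P) holds. The metric is
$|x|^2=2\sum m_j|x_j|^2$. Hence $g(a)^2=2\min IU^2$, the minimum being taken
over the positions of the clusters of $a$. For $\mu=\frac12$ the integral in
the definition of $S$ equals $\pi g/(2\sqrt E)$, so $S(g)=3(\pi g/2)^{2/3}$.
This gives \eqref{intro}.

By Theorem \ref{th3}, the constant in \eqref{intro} is optimal whenever no
proper cluster of two or more particles is bound. It is also optimal for three
particles with equal masses, charges and pair potentials. Indeed, for unit
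masses and charges $\min IU^2$ is $\frac83$ for two clusters and $9$ for three,
so $\kappa(H)=\kappa(\Sigma)$. For arbitrary three-body systems the ground
state condition in Theorem \ref{th4} is automatic, since the pair Hamiltonians
have no positive eigenvalues (\cite[Theorem XIII.58]{RS}).
\end{example}

\begin{remark}
We do not prove \eqref{exact} for the exceptional values of $e$, nor when all
dominant subsystems have only embedded eigenvalues. In those cases, for large
$\chi$, the left-hand side lies between $-\kappa(\Sigma)$ and $-\kappa(H(e))$.
In the one-body case, \cite{Wa} also covers non-dissipative perturbations and
tails without a homogeneous leading term, which are not considered here.
\end{remark}

\section{Analytic distortion of the $N$-body operator}

\subsection{Geometric preliminaries}

We recall Graf's construction \cite{Gr} in the form needed below.

\begin{lemma}\label{graf}
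There are smooth convex functions $G^a$ on $X^a$ and a constant $C$ such that
$G^a-\frac12|x|^2$ is bounded together with all its derivatives, and:

(i) if $b\le a$, then $(\nabla G^a(x))^b=0$ for $|x^b|\le1$;

(ii) if $a\le a'$, then $\nabla G^{a'}(x)=\nabla G^a(x^a)+x_a$ at every
$x\in X^{a'}$ such that $|x^b|\ge C$ for all $b\le a'$ with $b\not\le a$.
\end{lemma}

\begin{proof}
Let $k_b=M^{\dim X^b}$ with $M$ large, and for $x\in X^a$ put
\[
2G_0^a(x)=\max_{b\le a}\,(|x_b|^2+k_b^2)=|x|^2+\max_{b\le a}\,(k_b^2-|x^b|^2).
\]
This function is convex. The last maximum lies in $[1,k_a^2]$, so an index $b'$
realizing it satisfies $|x^{b'}|\le k_{b'}$. It follows that
$G_0^{a'}=G_0^a(x^a)+\frac12|x_a|^2$ in a region of the form described in (ii).

Suppose that $b\le a$, $|x^b|\le2$ and $b\not\le b'$. If
$X^{b''}=X^b+X^{b'}$, then $|x^{b''}|\le C(|x^b|+|x^{b'}|)\le3Ck_{b'}$, whereas
$k_{b''}\ge Mk_{b'}$. For large $M$ this contradicts the maximality of $b'$.
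Hence on $\{|x^b|\le2\}$ only indices $b'\ge b$ occur, and $G^a_0$ is
independent of $x^b$ there. Now fix an even probability density in
$C_0^\infty(B_1)$ on $X$, and let $G^a$ be the convolution of $G^a_0$ with its
marginal on $X^a$.
\end{proof}

Put $G_R(x)=R^2G^*(x/R)$ for $R>0$. Then $0\le G_R''\le M_0$ with $M_0$
independent of $R$. A vector field $Y$ on $X\setminus\{0\}$ is called
\emph{tangential} if, for each $a$, $Y^a=0$ in a neighbourhood of
$X_a\setminus\{0\}$. Functions like $r$ below were introduced by Yafaev
\cite{Y2}.

\begin{lemma}\label{tang}
(a). Let a compact set be covered by finitely many open sets
$\vO_j\subset X\setminus\{0\}$. There are $\chi_j\in C_0^\infty(\vO_j)$ with
tangential gradients such that $\sum\chi_j=1$ near this compact set.

(b). There are functions $r\in C^\infty(X\setminus\{0\})$, homogeneous of
degree one and with tangential gradient, which are arbitrarily close to $|x|$
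in $C^1$ near the unit sphere.
\end{lemma}

\begin{proof}
As $\ep\to0$, $G_\ep-\frac12|x|^2\to0$ uniformly together with its gradient.
Moreover $(\nabla G_\ep)^a=0$ for $|x^a|\le\ep$, so that $G_\ep$ and
$\nabla G_\ep$ are independent of $x^a$ there. For (a), compose an ordinary
partition of unity with the map $\nabla G_\ep$. For (b), take
$r(x)=\int_0^\infty j(G_\ep(x/s))\,ds$, where $j\in C_0^\infty(]0,\infty[)$
satisfies $\int_0^\infty j(1/(2s^2))\,ds=1$.
\end{proof}

\subsection{The distorted operator}

Let $\vartheta>0$, $\zeta=1+i\vartheta$ and $\alpha=\arg\zeta$. For $\theta$ in
a thin complex neighbourhood of the segment $[0,i\vartheta]$, put
\[
F_\theta(x)=x+\theta\nabla G_R(x),\qquad J_\theta=\det(1+\theta G_R''),\qquad
A_\theta=(1+\theta G_R'')^{-2}.
\]
We have $F_\theta(x)-F_\theta(x')=(1+\theta M)(x-x')$ and, by Lemma
\ref{graf} (i), $F_\theta^b(x)=(1+\theta M')x^b$. Here $M$ and $M'$ are real
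symmetric matrices between $0$ and $M_0$. For any such matrix, for real $y$ and
$\theta\in[0,i\vartheta]$, diagonalization gives
\begin{equation}\label{sector}
\Re\big[(\ep_0-i)((1+\theta M)y)^2\big]\ge\ep_0|y|^2,
\qquad \ep_0=(\vartheta M_0)^{-1}.
\end{equation}
By compactness, $F^b_\theta(x)\in\Gamma_\ep^b$ for $x^b\neq0$, with some
$\ep>0$ independent of $R$. One can take $\ep$ close to $1$ if $\vartheta$ is
small. We fix a sufficiently small $\vartheta$ if $H\in\vA$, and we take
\begin{equation}\label{angle}
\alpha=\frac{\pi}{2(1+\mu)}\qquad\text{if }H\in\vA_\infty.
\end{equation}
In both cases $\vartheta$ is independent of $R$. Since $F^b_\theta(x)=x^b$ for
$|x^b|\le R$, the operators
\[
H_\theta=p\cdot A_\theta p
+J_\theta^{-1/2}\big(\nabla\cdot A_\theta\nabla J_\theta^{1/2}\big)
+\sum_bV_b(F^b_\theta(x))
\]
are well defined for every sufficiently large $R$. We fix such an $R$. The
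middle term is a bounded function. The eigenvalues of $A_\theta$ stay in a
compact subset of a half-plane $\Re(e^{i\delta}w)>0$ with $0<\delta<\frac\pi2$.
By ellipticity and Hardy's inequality, $H_\theta$ is therefore a holomorphic
family of closed operators with domain $H^2(X)$, each equal to its transpose,
and $H_\theta-iy$ is invertible for large $y$. For small real $\theta$,
$H_\theta$ is conjugate to $H$ by the unitary map
$f\mapsto f_\theta=J_\theta^{1/2}f\circ F_\theta$.

We write $K$, $F$, $A$, $\tilde f$ for these objects at $\theta=i\vartheta$.
The operator $K^a$ is obtained in the same way from $H^a$ and $G^a$, with the
same $\vartheta$ and $R$. One has
\begin{equation}\label{diss}
-\Im A\ge cG_R'',\qquad \Im\w{Ku,u}\le C\|u\|^2.
\end{equation}
Since $K$ equals its transpose, a lower bound $\|(K-z)u\|\ge c\|u\|$ implies
that $K-z$ is invertible.

Let $\vG$ be the span of the Gaussians $e^{-k(\ep_0-i)(x-w)^2}$, with $k>0$ and
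$w\in X+iX$. By \eqref{sector}, for $f\in\vG$ the function $f_\theta$ has
Gaussian decay and is holomorphic in $\theta$. Continuation in $\theta$, as in
\cite{AC,Hu}, gives for $z=iy$ with $y$ large
\begin{equation}\label{AC}
(f,R(z)f')=(\tilde f,(K-z)^{-1}\tilde f'),\qquad
\chi R(z)\chi=\chi(K-z)^{-1}\chi,
\end{equation}
for $f,f'\in\vG$ and cut-offs $\chi$ supported in $B_R$.

Both $\vG$ and $\tilde\vG=\{\tilde f;\ f\in\vG\}$ are dense, by the argument of
\cite{BT}. Indeed, let $\theta\in\{0,i\vartheta\}$ and $u\in L^2$. By
\eqref{sector} the kernel in
\[
k^{\frac12\dim X}\int u(x)J_\theta^{1/2}(x)\,
e^{-k(\ep_0-i)(F_\theta(x)-F_\theta(x_0))^2}\,dx
\]
is dominated by a Gaussian approximate identity. As $k\to\infty$ this
expression tends to a nonzero multiple of $u(x_0)$ at each Lebesgue point
$x_0$. So $u=0$ if $(u,f_\theta)=0$ for all $f\in\vG$.

We next describe $K$ at infinity. Each $\omega\ne0$ lies in exactly one set
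\[
X_a'=\{x\in X_a;\ x^b\ne0\text{ for all }b\not\le a\},\qquad a\ne*.
\]
If $\vO$ is a small ball centered at $\omega$ and $\rho$ is large, Lemma
\ref{graf} (ii) shows that on $\rho\vO$
\begin{equation}\label{prod}
K=K^a+\zeta^{-2}p_a^2+I_a\circ F,\qquad
I_a(F(\rho y))=(\zeta\rho)^{-2\mu}\Big(\sum_{b\not\le a}U_b(y^b)+o(1)\Big),
\end{equation}
uniformly for $y\in\vO$ as $\rho\to\infty$. It also shows that for a tangential
field $Y$, for $y$ in a compact subset of $X\setminus\{0\}$ and for large
$\rho$,
\begin{equation}\label{AY}
A(\rho y)Y(y)=\zeta^{-2}Y(y).
\end{equation}

\begin{lemma}\label{upper}
$K$ has no spectrum in $\bC_+$, and \eqref{AC} holds for all $z\in\bC_+$.
\end{lemma}

\begin{proof}
This is trivial for $X=\{0\}$. Assume it for the proper subsystems, and let
$z\in\bC_+$. By \eqref{diss}, $(K^a+\zeta^{-2}\xi^2-z)^{-1}$ is bounded
uniformly in $\xi\in X_a$. By \eqref{prod} and Fourier transformation in $x_a$,
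we get $\|u\|\le C\|(K-z)u\|$ for $u$ supported far out in a narrow cone around
any given direction. A conic partition of unity yields
\[
\|u\|_{H^2}\le C\|(K-z)u\|+C\|\w x^{-1}u\|_{H^1},\qquad u\in H^2.
\]
The last term is compact. So $K-z$ is semi-Fredholm on $\bC_+$, and it is
invertible at some point. Hence $(K-z)^{-1}$ is meromorphic on $\bC_+$. It has
no poles, by \eqref{AC} and the density of $\tilde\vG$.
\end{proof}

\subsection{High energies}

\begin{lemma}\label{high}
For $0\le\Im z\le1$ and $|z|$ large, $\|(K-z)^{-1}\|\le C|z|^{-1/2}$.
\end{lemma}

\begin{proof}
Let $k=|z|^{1/2}$. Suppose that $u\in C_0^\infty$, $\|u\|=1$ and
$\|(K-z)u\|\le\ep k$, where $\ep\le1\le\ep k$. We show that this is impossible
for small $\ep$. By ellipticity $\|u\|_{H^j}\le Ck^j$ for $j=1,2$. Pairing
$(K-z)u$ with $u$ gives $\|\nabla u\|^2\ge ck^2$.

Put $Q(u)=\w{G_R''\nabla u,\nabla u}$. The imaginary part of the same pairing
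and \eqref{diss} give $Q(u)\le C\ep k$. By Hardy's inequality,
$\|(p\cdot Ap-z)u\|\le Ck$. Pairing this function with $\partial_j^2u$,
integrating by parts and taking imaginary parts, we get
$Q(\partial_ju)\le Ck^3$.

Let $Y=x-\nabla G_R$ and $\Lambda=Y\cdot\nabla+\frac12\operatorname{div}Y$. The
field $Y$ is bounded with all its derivatives, so $\|\Lambda u\|\le Ck$ and
$Q(\Lambda u)\le Ck^3$. Since $A-1$ is $G_R''$ times a bounded function of
$G_R''$,
\[
|\w{(A-1)\nabla u,\nabla\Lambda u}|\le CQ(u)^{1/2}Q(\Lambda u)^{1/2}
\le C\ep^{1/2}k^2.
\]
Integration by parts gives
$\Re\w{-\Delta u,\Lambda u}=\|\nabla u\|^2-Q(u)+O(1)$. As $\Lambda$ is
antisymmetric, $\Re\w{zu,\Lambda u}=O(k)$. Bounded potentials also contribute
$O(k)$. Finally let $v$ be the real function $C_b|x^b|^{-1}$, smoothly cut off
to $|x^b|<R$. There $Y^b=x^b$, so $Y\cdot\nabla v=O(|x^b|^{-1})$ and
$\Re\w{vu,\Lambda u}=-\frac12\w{(Y\cdot\nabla v)u,u}=O(k)$. Altogether
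\[
\|\nabla u\|^2\le|\w{(K-z)u,\Lambda u}|+C\ep^{1/2}k^2\le C\ep^{1/2}k^2,
\]
which contradicts $\|\nabla u\|^2\ge ck^2$ for small $\ep$.
\end{proof}

\section{Gevrey estimates of the resolvent at a repulsive threshold}

In this section $\tau$ is a repulsive energy, and
\[
D_\delta=\{z;\ |z-\tau|\le\delta,\ \Im z\ge0\},\qquad
m_z(x)=\w x^{-2\mu}+|z-\tau|.
\]

\begin{prop}\label{ind}
There are $\delta,C>0$ such that for $z\in D_\delta$ and $u\in H^2$
\begin{equation}\label{I1}
|z-\tau|\,\|u\|\le C\|(K-z)u\|.
\end{equation}
If $\tau$ is not an eigenvalue of $H$, then also
\begin{equation}\label{I2}
\|u\|\le C\|m_z^{-1}(K-z)u\|.
\end{equation}
\end{prop}

This is obvious for $X=\{0\}$. In the next two subsections we assume it for all
proper subsystems and prove it for $H$.

\subsection{A uniform weighted estimate}

Put $\sigma=-\Im\zeta^{-2}=|\zeta|^{-2}\sin2\alpha>0$ and fix
\begin{equation}\label{nu}
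0<\nu<\nu_1<\nu_2<|\zeta|^{-2\mu}\sin(2\mu\alpha)\,g_\tau.
\end{equation}
Choose $r$ as in Lemma \ref{tang} with
$\nu_1\max(1,|\nabla r|^2)\,r^{-2\mu}\le\nu_2|x|^{-2\mu}$. By \eqref{AY} there
is $r_0$ such that $A\nabla r=\zeta^{-2}\nabla r$ where $r\ge r_0$. Let $j$ be
smooth, with $0\le j\le1$, $j=0$ on $[0,r_0]$ and $j=1$ on $[2r_0,\infty[$. Let
$\psi$ be smooth on $[0,\infty[$, with $\psi(0)=1$ and
$0\le\psi(s)\le(1-s)_+^{1/2}$. For $0\le\la\le1$ define
\[
h_\la=\min(\la,\nu r^{-2\mu}),\qquad
\phi_\la(x)=\sqrt{\frac\nu\sigma}\int_0^{r(x)}
s^{-\mu}\,\psi\Big(\frac{\la s^{2\mu}}{\nu}\Big)j(s)\,ds.
\]
Then $0\le\phi_\la\le\phi_0$, and $\phi_\la$ is bounded if $\la>0$. We call the
pairs
\[
(\phi,h)=(\phi_\la,h_\la),\qquad(\sqrt{\nu_1/\nu}\;\phi_\la,0),\qquad(0,0)
\]
\emph{admissible}. With $\eta=\nabla\phi$, they satisfy uniformly
\begin{equation}\label{eik}
h+\sigma|\eta|^2\le\nu_2|x|^{-2\mu},\qquad
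|\nabla h|\le C|x|^{-1-2\mu},\qquad|\nabla\eta|\le C\w x^{-1-\mu}.
\end{equation}
The first inequality comes from
$\min(\la,\nu r^{-2\mu})+(\nu r^{-2\mu}-\la)_+=\nu r^{-2\mu}$.

To $\phi$ we attach the complex weight $\Phi=-ie^{2i\alpha}\phi$, and likewise
$\Phi_\la$ to $\phi_\la$. Then $\Re\Phi=\phi\sin2\alpha\ge0$ and
$e^\Phi pe^{-\Phi}=p+e^{2i\alpha}\eta$. Since $A\eta=\zeta^{-2}\eta$,
\begin{equation}\label{P}
P:=e^\Phi(K+ih-z)e^{-\Phi}
=K+|\zeta|^{-2}(\eta\cdot p+p\cdot\eta)+\bar\zeta^{-2}|\eta|^2+ih-z.
\end{equation}
The phase of $\Phi$ has been chosen to make the first order term symmetric.

\begin{lemma}\label{main}
There are $\delta,L,C>0$ such that for all admissible pairs, all
$z\in D_\delta$ and all $u\in H^2$,
\[
\|u\|\le C\|m_z^{-1}Pu\|+C\|u\|_{B_L}.
\]
\end{lemma}

\begin{proof}
Choose $\delta\le1$ such that Proposition \ref{ind} holds on $D_{3\delta}$ for
all proper subsystems. For large $\rho$ put $m=\rho^{-2\mu}+|z-\tau|$.

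\smallskip
\emph{Step 1.} Let $\omega\in X_a'$, and let $\vO$ be the ball of radius $\ep$
centered at $\omega$. We claim that for small $\ep$ and large $\rho$,
\begin{equation}\label{loc}
m\|u\|+m^{1/2}\|p_au\|\le C\|Pu\|\qquad\text{if }\supp u\subset\rho\vO.
\end{equation}
Rescaling $\rho$, we may assume $|\omega|=1$. For small $\ep$, \eqref{prod}
holds and $\eta\in X_a$ on $\rho\vO$. We compare $P$ with an operator
$P_0=K^a-w(p_a)$ and use the Fourier transform $\hat u$ in $x_a$.

Suppose first that $\tau$ is an eigenvalue of $H^a$. Let $\eta_0$ and $h_0$ be
the values of $\eta$ and $h$ at $\rho\omega$, and put
\[
w(\xi)=z-\zeta^{-2}\xi^2-2|\zeta|^{-2}\eta_0\cdot\xi-\bar\zeta^{-2}|\eta_0|^2
-ih_0-(\zeta\rho)^{-2\mu}\sum_{b\not\le a}U_b(\omega^b).
\]
The last sum is at least $g_\tau$. Hence \eqref{nu} and \eqref{eik} give
\[
\Im w\ge\sigma\xi^2+c\rho^{-2\mu},\qquad|w-z|\le C(\xi^2+\rho^{-2\mu}),
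\]
and consequently $|w-\tau|\ge c(m+\xi^2)$. It follows that
\begin{equation}\label{fib}
(m+\xi^2)\|\hat u(\cdot,\xi)\|\le C\|(K^a-w(\xi))\hat u(\cdot,\xi)\|.
\end{equation}
Indeed, if $\xi^2\le\delta$ and $\rho$ is large, then $w\in D_{3\delta}$ and
\eqref{I1} applies to $K^a$. If $\xi^2\ge\delta$, we use Lemma \ref{upper} for
bounded $\xi$ and \eqref{diss} for large $\xi$. Thus \eqref{loc} holds for
$P_0$, with a constant independent of $\ep$. By \eqref{prod} and \eqref{eik},
\[
\|(P-P_0)u\|\le C(\ep+o(1))\big(\rho^{-2\mu}\|u\|+\rho^{-\mu}\|p_au\|\big)
\]
as $\rho\to\infty$. Here we used $\rho^{-1-\mu}=o(\rho^{-2\mu})$. This error is
absorbed for small $\ep$ and large $\rho$.

Suppose next that $\tau$ is not an eigenvalue of $H^a$. Take
$w(\xi)=z-\zeta^{-2}\xi^2$, so that $|w-\tau|\ge c(|z-\tau|+\xi^2)$. The
function $(K^a-w)\hat u(\cdot,\xi)$ is supported in $|x^a|\le\ep\rho$. Using
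\eqref{I2} in place of \eqref{I1}, we obtain \eqref{fib} with $m$ replaced by
$m'=(\ep\rho)^{-2\mu}+|z-\tau|$. The constant is independent of $\ep$, provided
$\ep\rho\ge1$. Now
\[
\|(P-P_0)u\|\le C\big(\rho^{-2\mu}\|u\|+\rho^{-\mu}\|p_au\|\big)
\le C\ep^\mu\big(m'\|u\|+m'^{1/2}\|p_au\|\big),
\]
which is again absorbed. Since $m\le m'$, this proves \eqref{loc}.

\smallskip
\emph{Step 2.} Let $\vC=\{\frac12<|x|<4\}$, and write $f_\rho(x)=f(x/\rho)$ for
functions and vector fields. We show by induction on $k\in\bN$ that for every
$\chi\in C_0^\infty(\vC)$, every tangential $Y\in C_0^\infty(\vC;X)$, all large
$\rho$ and all $u\in H^2$,
\begin{equation}\label{iter}
m\|\chi_\rho u\|+m^{1/2}\|Y_\rho\cdot\nabla u\|
\le C\|Pu\|_{\rho\vC}+C\rho^{-k(1-\mu)}\|u\|_{\rho\vC}.
\end{equation}
For $k=0$ this is an interior elliptic estimate. Assume it for $k$. Cover
$\supp\chi\cup\supp Y$ by finitely many balls $\vO_j\Subset\vC$ as in Step 1,
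with centers in $X'_{a_j}$, so small that $Y\in X_{a_j}$ on $\vO_j$. Take
$\chi_j$ from Lemma \ref{tang}. Then
$\chi_\rho u=\sum\chi_\rho\chi_{j,\rho}u$ and
$Y_\rho\cdot pu=\sum Y_\rho\cdot p_{a_j}(\chi_{j,\rho}u)$. By \eqref{loc}, the
left-hand side of \eqref{iter} is at most $C\sum_j\|P\chi_{j,\rho}u\|$. By
\eqref{AY} and \eqref{P},
\[
[P,\chi_{j,\rho}]=-2\zeta^{-2}\rho^{-1}(\nabla\chi_j)_\rho\cdot\nabla
+O(\rho^{-1-\mu}),
\]
where the last term is a function supported in $\rho\supp\chi_j$. Now
$\rho^{-1}\le\rho^{\mu-1}m^{1/2}$, $\rho^{-1-\mu}\le\rho^{\mu-1}m$, and
$\nabla\chi_j$ is tangential. So $\|[P,\chi_{j,\rho}]u\|$ is bounded by
$C\rho^{\mu-1}$ times an expression of the same form as the left-hand side of
\eqref{iter}. The induction hypothesis gives \eqref{iter} for $k+1$.

Take $\chi=1$ on $\{1\le|x|\le2\}$ and $k(1-\mu)\ge1+2\mu$. Since $m_z$ is
comparable to $m$ on $\rho\vC$, we obtain
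\[
\|u\|_{\{\rho\le|x|\le2\rho\}}\le C\|m_z^{-1}Pu\|_{\rho\vC}
+C\rho^{-1}\|u\|_{\rho\vC}.
\]
The lemma follows by summing the squares over $\rho=2^nL$, $n\in\bN$, with $L$
large.
\end{proof}

\subsection{Eigenvalue at the threshold}

\begin{lemma}\label{proj}
The space $\mathcal N=\ker(K-\tau)$ has finite dimension, and
$\w x^{2\mu}e^{\Phi_0}\mathcal N\subset L^2$. As $z=\tau+iy$, $y\downarrow0$,
the operator $(\tau-z)(K-z)^{-1}$ converges strongly to a projection
$\tilde\Pi$ onto $\mathcal N$. This projection commutes with $K$, equals its
transpose, and has the same rank as $\Pi_\tau$. If $\supp\chi\subset B_R$, then
$\chi\tilde\Pi\chi=\chi\Pi_\tau\chi$.
\end{lemma}

\begin{proof}
Lemma \ref{main} gives $\|u\|_{H^2}\le C\|u\|_{B_L}$ on $\mathcal N$, so
$\dim\mathcal N<\infty$. For $u\in\mathcal N$, apply the same lemma to
$e^\Phi u$ with the pair $(\sqrt{\nu_1/\nu}\,\phi_\la,0)$, and let $\la\to0$.
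This gives $\exp(\sqrt{\nu_1/\nu}\,\Phi_0)u\in L^2$, which implies the stated
decay because $\Re\Phi_0$ grows like $|x|^{1-\mu}$.

By density, choose $f_1,\dots,f_n\in\vG$ such that the map
$Tu=((\tilde f_j,u))_{j}$ is injective on $\mathcal N$. For $z=\tau+iy$ with
$y>0$ small, we claim that
\begin{equation}\label{T}
\|u\|\le C\|m_z^{-1}(K-z)u\|+C|Tu|.
\end{equation}
Otherwise there are $z_k\to\tau$ and unit vectors $u_k$ for which
$\|m_{z_k}^{-1}(K-z_k)u_k\|+|Tu_k|\to0$. They are bounded in $H^2$. Each weak
limit lies in $\mathcal N\cap\ker T=\{0\}$. Hence $\|u_k\|_{B_L}\to0$, which
contradicts Lemma \ref{main}.

Put $v_j=(K-z)^{-1}\tilde f_j$. By \eqref{AC} and $\|R(z)\|\le1/y$, we have
$|Tv_j|\le C/y$. So \eqref{T} gives $\|v_j\|\le C/y$. For any $f\in L^2$, the
components of $T(K-z)^{-1}f$ are $(v_j,f)$. A second use of \eqref{T}, with
$m_z\ge y$, now shows that $\|(K-z)^{-1}\|\le C/y$.

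In a Hilbert space this bound implies that $(\tau-z)(K-z)^{-1}$ converges
strongly to the projection onto $\ker(K-\tau)$ along the closure of the range
of $K-\tau$. This is the ergodic theorem for resolvents
(\cite[Section VIII.4]{Yo}). The remaining assertions follow by passing to the
limit in \eqref{AC} and using the density of $\vG$ and $\tilde\vG$.
\end{proof}

Put $\hat K=K-i\tilde\Pi$. Then $\hat K-\tau$ is injective. Indeed, applying
$\tilde\Pi$ to $(\hat K-\tau)u=0$ gives $\tilde\Pi u=0$, hence
$u\in\mathcal N$ and $u=\tilde\Pi u=0$.

\begin{lemma}\label{hat}
There are $\delta,C>0$ such that
\[
\|e^\Phi u\|\le C\|m_z^{-1}e^\Phi(\hat K+ih-z)u\|,
\qquad z\in D_\delta,\ u\in H^2,
\]
for $(\phi,h)=(0,0)$ and for $(\phi,h)=(\phi_\la,h_\la)$ with $0<\la\le\delta$.
\end{lemma}

\begin{proof}
If not, there are $z_k\to\tau$, admissible pairs with
$0\le\Re\Phi^{(k)}\le\Re\Phi_0$ and $h^{(k)}\to0$ uniformly, and functions
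$u_k$ such that
\[
\|e^{\Phi^{(k)}}u_k\|=1,\qquad
\|m_{z_k}^{-1}e^{\Phi^{(k)}}(\hat K+ih^{(k)}-z_k)u_k\|\to0.
\]
Then $\|u_k\|\le1$ and $(\hat K-\tau)u_k\to0$. By injectivity, $u_k\to0$ weakly
in $H^2$. Thus $\|e^{\Phi^{(k)}}u_k\|_{B_L}\to0$. Also $\tilde\Pi u_k\to0$ in
the finite dimensional space $\mathcal N$, so
$\|\w x^{2\mu}e^{\Phi_0}\tilde\Pi u_k\|\to0$ by Lemma \ref{proj}. This
contradicts Lemma \ref{main} applied to $e^{\Phi^{(k)}}u_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ind}]
We use Lemma \ref{hat} with the pair $(0,0)$. If $\tau$ is not an eigenvalue of
$H$, then $\tilde\Pi=0$ and we get \eqref{I2}. In general the lemma, applied to
$(1-\tilde\Pi)u$, gives
\[
|z-\tau|\,\|(1-\tilde\Pi)u\|\le C\|(1-\tilde\Pi)(K-z)u\|.
\]
Together with $(\tau-z)\tilde\Pi u=\tilde\Pi(K-z)u$, this proves \eqref{I1} and
completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

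We may assume that $\chi$ is the indicator function of a ball, and we choose
$R$ so large that $\supp\chi\subset B_R$. By Lemma \ref{proj}, $\Pi_\tau$ has
finite rank. By \eqref{I1}, $K-z$ is invertible for
$z\in D_\delta\setminus\{\tau\}$, and $\|(K-z)^{-1}\|\le C|z-\tau|^{-1}$. The
Neumann series and \eqref{AC} give (a). The first identity in \eqref{AC} gives
$\Pi_E=0$ for real $E\ne\tau$ near $\tau$. The same applies to the subsystems,
so there is no other threshold near $\tau$.

To prove (b), we switch on an absorbing potential in the classically allowed
region. Take $\delta$ from Lemma \ref{hat}, and for $0\le\la\le\la_0=\delta/4$
put
\[
K_\la=\hat K-i(\la-\nu r^{-2\mu})_+=\hat K+ih_\la-i\la,\qquad
\vR_\la(z)=(K_\la-z)^{-1}.
\]
The operator $K_\la$ equals its transpose. By Lemma \ref{hat}, $\vR_\la(z)$
exists whenever $z+i\la$ is interior to $D_\delta$, and for $\la>0$ it then
satisfies $\|e^{\Phi_\la}\vR_\la(z)\chi\|\le C$.

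Let $1_\la$ be the indicator function of $\{\nu r^{-2\mu}<\la\}$. On this set,
by scaling,
\[
\Re\Phi_\la\ge d\,\la^{-1/\gamma}-C,\qquad
d=\sin2\alpha\,\sqrt{\frac\nu\sigma}\int_0^\infty
s^{-\mu}\psi\Big(\frac{s^{2\mu}}\nu\Big)ds.
\]
This bounds $1_\la\vR_\la(z)\chi$ and its transpose, and therefore
\begin{equation}\label{tunnel}
\|\chi\vR_\la(z)1_\la\vR_\la(z)\chi\|\le Ce^{-2d\la^{-1/\gamma}}.
\end{equation}

Now let $z\in\bC_+$ with $|z-\tau|<\delta/2$. The map $\la\mapsto K_\la-K_0$ is
Lipschitz in norm and has the strong derivative $-i1_\la$. Hence
\begin{equation}\label{tele}
\chi\vR_0(z)\chi=\chi\vR_{\la_0}(z)\chi
-i\int_0^{\la_0}\chi\vR_\la(z)1_\la\vR_\la(z)\chi\,d\la.
\end{equation}
The integrand is holomorphic and satisfies \eqref{tunnel} on the disk of radius
$\la$ centered at $z$. The first term is holomorphic and bounded on the disk of
radius $\la_0$. Cauchy's inequalities give
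\[
\|\partial_z^n\chi\vR_0(z)\chi\|\le Cn!\,\la_0^{-n}
+Cn!\int_0^{\la_0}\la^{-n}e^{-2d\la^{-1/\gamma}}d\la
\le C\Big(\frac\gamma{2d}\Big)^{\gamma n}(n!)^{1+\gamma}.
\]
In the last step we used $e^{-\gamma s}\le(n!\,s^{-n})^\gamma$ with
$s=2d\la^{-1/\gamma}/\gamma$. Put
\[
c=\min_{\la>0}\,(\la+2d\la^{-1/\gamma})
=\frac1\beta\Big(\frac{2d}\gamma\Big)^{\gamma\beta}.
\]
Then $(\gamma/2d)^\gamma=(\beta c)^{-1/\beta}$. By \eqref{AC} and Lemma
\ref{proj},
\[
\chi\vR_0(z)\chi=\chi R(z)(1-\Pi_\tau)\chi+(\tau-i-z)^{-1}\chi\Pi_\tau\chi,
\]
and \eqref{gevrey} follows.

The constant $c$ depends only on $\mu,\vartheta,\nu$ and $\psi$, and not on $R$
or $\chi$. If $\tau$ is not a threshold, then $\nu$, and hence $c$, can be
taken arbitrarily large. Suppose that $\tau$ is a threshold and
$H\in\vA_\infty$. By \eqref{angle}, $\sin2\alpha=\sin2\mu\alpha=c_\beta$. Let
$\psi(s)\uparrow(1-s)_+^{1/2}$ and $\nu\uparrow|\zeta|^{-2\mu}c_\beta g_\tau$.
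Then $d\la^{-1/\gamma}$ tends to
\[
|\zeta|\sqrt{c_\beta}\int_0^\infty
\big(c_\beta g_\tau|\zeta s|^{-2\mu}-\la\big)_+^{1/2}ds
=c_\beta\int_0^\infty\Big(g_\tau s^{-2\mu}-\frac\la{c_\beta}\Big)_+^{1/2}ds.
\]
Setting $\la=c_\beta E$, we see that $c$ tends to
$c_\beta S(g_\tau)=\kappa(\tau)$. \qed

\section{Sub-exponential time-decay of solutions}

\begin{proof}[Proof of Theorem \ref{th2}]
We may again assume that $\chi$ is the indicator function of a ball. By Theorem
\ref{th1}, a compact set of repulsive energies contains finitely many
eigenvalues and thresholds. Near each of its points $\tau$, the function
$R(z)(\Pi-\Pi_\tau)$ is holomorphic. By compactness, \eqref{gevrey} holds with
$\Pi$ in place of $\Pi_\tau$ for all $z\in\bC_+$ near this set. The constant
$c$ is independent of $\chi$. If $H\in\vA_\infty$, it can be any positive
number less than the minimum of $\kappa$ on the set.

(a). By Stone's formula, the operator in \eqref{decay1} equals
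$\int e^{-itE}f(E)\varrho(E)\,dE$, where
$\varrho(E)=\frac1\pi\Im\chi R(E+i0)(1-\Pi)\chi$. For each $\ep>0$ we have
$|f^{(k)}|\le C_\ep\ep^k(k!)^{1/\beta}$. By Leibniz' formula and the inequality
$\binom nk(k!(n-k)!)^{1/\beta}\le(n!)^{1/\beta}$, the product $f\varrho$
satisfies the bound in \eqref{gevrey} with the same $c$. After $n$ integrations
by parts, the left-hand side of \eqref{decay1} is bounded by
\begin{equation}\label{opt}
C\Big(\frac{n!}{(\beta c|t|^\beta)^n}\Big)^{1/\beta}.
\end{equation}
For large $|t|$ let $n$ be the integer part of $\beta c|t|^\beta$. Stirling's
formula gives $C|t|^{1/2}e^{-c|t|^\beta}$, and it remains to decrease $c$
slightly.

(b). By Lemma \ref{high} and \eqref{AC}, the real eigenvalues of $H$ and of its
subsystems form a bounded set. The finiteness assertions therefore follow from
Theorem \ref{th1}. For $0<\Im z\le1$ and $|z|$ large, Lemma \ref{high} also
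gives
\[
\|\partial_z^n\chi R(z)(1-\Pi)\chi\|\le n!\,(C|z|^{-1/2})^{n+1}.
\]
Thus for $n\ge2$ and $y>0$ small,
\[
\int_\bR\|\partial_E^n\chi R(E+iy)(1-\Pi)\chi\|\,dE
\le C(\beta c)^{-n/\beta}(n!)^{1/\beta},
\]
with $C$ independent of $n$ and $y$. We have
$\partial_z^nR(z)=i\int_0^\infty(it)^ne^{itz}e^{-itH}dt$. Fourier inversion and
the limit $y\to0$ bound the left-hand side of \eqref{decay2} by \eqref{opt}. We
conclude as in (a).
\end{proof}

\section{Optimality of the decay rate}

\subsection{A lower bound for the heat semigroup}

\begin{lemma}\label{hardy}
Let $H\in\vA$ be selfadjoint and let $\tau\le\inf\sigma_{\rm ess}(H)$ be
repulsive. There are $\ep>0$ and a cut-off $W\ge0$ such that
$H+W\ge\tau+\ep\w x^{-2\mu}$. If $\varphi\in\ker(H-\tau)$, then
$\w x^k\varphi\in L^2$ for all $k$.
\end{lemma}

\begin{proof}
For small $\ep$, the operator $H_\ep=H-\ep\w x^{-2\mu}$ belongs to $\vA$ and
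$\tau$ is repulsive for it. By Theorem \ref{th1}, its spectral subspace for
$]-\infty,\tau[$ has finite dimension. Hence $H_\ep\ge\tau$ on functions
supported outside some ball. Otherwise there would be infinitely many
disjointly supported test functions with energy less than $\tau$. Take a smooth
partition $\chi_1^2+\chi_2^2=1$, with $\chi_1$ compactly supported and $\chi_2$
supported outside this ball. The IMS formula
$H_\ep=\sum\chi_jH_\ep\chi_j-\sum|\nabla\chi_j|^2$ gives the first assertion.

Let $v=\w x^k\w{\delta x}^{-k}$ with $0<\delta\le1$. Then
\[
\ep\|\w x^{-\mu}v\varphi\|^2\le\w{(H+W-\tau)v\varphi,v\varphi}
=\|\varphi\nabla v\|^2+\w{Wv\varphi,v\varphi}.
\]
Since $|\nabla v|\le C_k\w x^{-1}v$ and $\mu<1$, the left-hand side stays
bounded as $\delta\to0$.
\end{proof}

\begin{lemma}\label{heat}
Let $H\in\vA$ be selfadjoint and $a\ne*$. Assume that $H^a$ has a ground state
whose energy $\tau$ is repulsive for $H$. If $u$ is the indicator function of a
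product of balls in $X^a\times X_a$, then
\[
\liminf_{T\to\infty}\,T^{-\beta}\log\w{e^{-T(H-\tau)}u,u}\ge-S(g(a)).
\]
\end{lemma}

\begin{proof}
Let $\omega\in X_a'$ be a unit vector and $g=\sum_{b\not\le a}U_b(\omega^b)>0$.
Let $E$ minimize $ET+2\int_0^\infty(gs^{-2\mu}-E)_+^{1/2}ds$. By scaling, the
minimum is $S(g)T^\beta$. Let $s(t)$ be the solution of
$\frac14\dot s^2=gs^{-2\mu}-E$ which goes from $0$ to the turning point and
back. The stationarity condition for $E$ says that this takes exactly the time
$T$. Hence
\begin{equation}\label{action}
\int_0^T\Big(\frac14\dot s^2+gs^{-2\mu}\Big)dt=S(g)T^\beta,\qquad
s(t)\ge c\,t_*^{1/(1+\mu)},
\end{equation}
where $t_*=\min(t,T-t)$ and, by scaling, $c$ is independent of $T$.

Let $\varphi$ be the normalized ground state of $H^a$. It is continuous and
strictly positive, and it has all moments by Lemma \ref{hardy}. (If $a=o$, the
factors relating to $X^a$ are absent below.) Write $u=u^a\otimes u_a$. The
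Feynman--Kac formula gives
\[
\w{e^{-T(H-\tau)}u,u}=\w{e^{-T(H^a+p_a^2-\tau)}u,u}\;
\mathbb E\exp\Big(-\int_0^TI_a(\mathsf Y_t+\mathsf Z_t)\,dt\Big).
\]
Here $\mathsf Y$ and $\mathsf Z$ are independent paths in $X^a$ and $X_a$,
distributed according to the normalized path measures of $H^a$ and $p_a^2$,
with endpoints in $\supp u^a$ and $\supp u_a$. We have
$\w{e^{-T(H^a-\tau)}u^a,u^a}\ge\w{u^a,\varphi}^2>0$. So the first factor is at
least $cT^{-\frac12\dim X_a}$ for large $T$. Since $u^a\le C\varphi$, the
density of $\mathsf Y_t$ is at most $C\varphi^2$, uniformly in $t$ and $T$.
Given its endpoints, $\mathsf Z$ is a Brownian bridge. Its mean is bounded and
affine in $t$, and each coordinate has variance in $[t_*,2t_*]$.

We translate $\mathsf Z_t$ by $s(t)\omega$, and apply the Cameron--Martin
formula and Jensen's inequality. The stochastic integral has mean zero, because
$\int_0^T\dot s\,dt=0$. So the expectation above is at least
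\[
\exp\Big(-\frac14\int_0^T\dot s^2dt-\int_0^T\mathbb E\,I(t)\,dt\Big),\qquad
I(t)=I_a(\mathsf Y_t+\mathsf Z_t+s(t)\omega).
\]
Hardy's inequality, applied to the product of $\varphi$ and the square root of
a Gaussian density, gives $\mathbb E\,I(t)^2\le C(1+t_*^{-1})$.

Fix a small $\ep>0$. Since $\frac1{1+\mu}>\frac12$, the event
$|\mathsf Y_t|+|\mathsf Z_t|>\ep s(t)$ has probability $O(t_*^{-4})$. Outside
this event $I(t)\le(g+C\ep)s(t)^{-2\mu}$, if $t_*$ is large. The
Cauchy--Schwarz inequality now gives
\[
\int_0^T\mathbb E\,I(t)\,dt\le(g+C\ep)\int_0^Ts^{-2\mu}dt+C_\ep.
\]
We use \eqref{action}, let $T\to\infty$ and $\ep\to0$, and finally take the
infimum over $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

By the HVZ theorem, $\Sigma=\min_{a\ne*}\inf\sigma(H^a)$. If $a$ is minimal
among the indices realizing this minimum, then $\Sigma$ is an eigenvalue of
$H^a$. Thus $g_\Sigma<\infty$. Moreover every proper subsystem with the
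eigenvalue $\Sigma$ has it as ground state energy.

Take $W$ from Lemma \ref{hardy} with $\tau=\Sigma$. Let $B\supset\supp W$ be a
ball and put $H'=H+W$. It suffices to treat $\chi=1_B$. The function
\[
F(s)=\chi e^{-s(H-\Sigma)}f(H)(1-\Pi)\chi
\]
is holomorphic for $\Re s>0$, and bounded and strongly continuous for
$\Re s\ge0$. Suppose that \eqref{lower} fails. As $F(-it)=F(it)^*$, there is
then $S_1>S(g_\Sigma)$ with $\|F(it)\|\le Ce^{-c_\beta S_1|t|^\beta}$ for all
real $t$. The Phragm\'en--Lindel\"of principle, applied to
$e^{S_1s^\beta}F(s)$, gives $\|F(s)\|\le Ce^{-S_1\Re s^\beta}$ for $\Re s\ge0$.
Fix $S_2\in\,]S(g_\Sigma),S_1[$. Since
$\Re s^\beta\ge\max((\Re s)^\beta,c_\beta|s|^\beta)$, we obtain
\[
\int_\bR\|F(T+it)\|\,dt\le Ce^{-S_2T^\beta},\qquad T>0.
\]
By Theorem \ref{th1}, $\chi R(E+i0)\chi$ is continuous on
$]\Sigma,\Sigma+\delta[$ for small $\delta$. Fourier inversion therefore gives
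\begin{equation}\label{dens}
\|\Im\chi R(E+i0)\chi\|\le Ce^{T(E-\Sigma)-S_2T^\beta},
\qquad\Sigma<E<\Sigma+\delta.
\end{equation}

Let $R'(z)$ be the resolvent of $H'$. Since $\Sigma$ is not an eigenvalue of
$H'$, Theorem \ref{th1} shows that $\chi R'(z)\chi$ is bounded for $z\in\bC_+$
near $\Sigma$. In particular, the localized spectral measure of $H'$ is
absolutely continuous near $\Sigma$. By the identity
\[
\Im R'(z)=(1-R'(z)W)\,\Im R(z)\,(1-WR'(\bar z)),
\]
its density also satisfies \eqref{dens}, after decreasing $\delta$. As
$H'\ge\Sigma$, it follows that
\[
\|\chi e^{-T(H'-\Sigma)}\chi\|\le Ce^{-S_2T^\beta}+e^{-\delta T}.
\]
This contradicts Lemma \ref{heat}, applied to $H'$ and to an index $a$
realizing $g_\Sigma$. \qed

\subsection{Proof of Theorem \ref{th4}}

Fix a ball $B$ and let $\chi=1_B$. For operators satisfying (P) define
\[
k(H)=\liminf_{t\to\infty}\big(-t^{-\beta}\log\|\chi e^{-itH}(1-\Pi)\chi\|\big).
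\]
We first show that eigenvalues can be removed without slowing down the decay.

\begin{lemma}\label{stab}
Let $H\in\vA$ be selfadjoint and satisfy (P), and let $y>0$. Then
$H'=H-iy\chi$ has no real eigenvalue, and $k(H')\ge k(H)$.
\end{lemma}

\begin{proof}
An eigenfunction of $H'$ with a real eigenvalue vanishes on $B$. It then
vanishes identically by unique continuation, because the potential is locally
bounded outside finitely many subspaces of codimension at least $3$.

Let $\vU(t)=e^{-itH}$ and $\vU'(t)=e^{-itH'}$ for $t\ge0$, and let $*$ denote
convolution on $[0,\infty[$. Duhamel's formula reads
$\vU'=(\delta_0-y\vU'\chi)*\vU=\vU*(\delta_0-y\chi\vU')$. Since
$t\vU'=\vU'*\vU'$, and likewise for $\vU$, we get
\[
t\vU'=(\delta_0-y\vU'\chi)*\big(t\vU(1-\Pi)\big)*(\delta_0-y\chi\vU')
+\vU'\Pi*\Pi\vU'.
\]
Put $n(t)=\|\chi\vU'(t)\chi\|$, $n_1(t)=\int_t^\infty n$ and
$n_0(t)=t\|\chi\vU(t)(1-\Pi)\chi\|$. Let $E$ be one of the finitely many
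eigenvalues of $H$. The function $e^{itE}\chi\vU'(t)\Pi_E$ tends to $0$, by
Theorem \ref{th2} (b) and the density of compactly supported functions. Its
derivative is $-ye^{itE}\chi\vU'(t)\chi\Pi_E$. Hence
$\|\chi\vU'(t)\Pi\|\le Cn_1(t)$, and the same holds for the transpose
$\Pi\vU'(t)\chi$. Therefore
\begin{equation}\label{conv}
t\,n\le C\,(n_0+n*n_0+n*n*n_0+n_1*n_1).
\end{equation}

By Theorem \ref{th2}, $k_0:=k(H')>0$. Suppose that $k_0<k(H)$. Choose $k_1>k_0$
and $\ep\in\,]0,k_0[$ such that $k_2:=k_1+\ep<\min(k(H),k_0/\beta)$. For $T>0$
put
\[
w(t)=\exp\big(k_1\min(t,T)^\beta+\ep t^\beta\big),\qquad
M=\sup_{t\ge0}\,w(t)n(t)<\infty.
\]
One has $w(t+s)\le w(t)e^{k_2s^\beta}$ for all $t,s\ge0$, and
$w(t+s)\le w(t)e^{\beta k_2s^\beta}$ if $s\le t$. The term $\ep t^\beta$
ensures that $wn_1\le CM\w t^{1-\beta}$.

In $n*n$ and $n_1*n_1$, we estimate the factor with the larger argument by
means of $M$. The other factor is integrable against $e^{\beta k_2s^\beta}$,
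because $\beta k_2<k_0$. Moreover $n_0(s)e^{k_2s^\beta}$ is bounded and
integrable. So \eqref{conv} gives
\[
t\,w(t)n(t)\le C+CM\w t^{1-\beta},
\]
with $C$ independent of $T$. Using this for large $t$, and $n\le1$ for bounded
$t$, we get $M\le C+\frac M2$. Letting $T\to\infty$ yields $k_0\ge k_1$, a
contradiction.
\end{proof}

We turn to the theorem. Fix $a\ne*$ and put $\kappa_a=c_\beta S(g(a))$, which
does not depend on $e$. Let $\mathcal E$ be the set of $e\in\bR^\vB$ such that

\smallskip
(i) $H^a(e)$ has a ground state, and $g(b)\ge g(a)$ for every $b\le a$ for
which $H^b(e)$ has an eigenvalue;

(ii) $k(H(e))>\kappa_a$.

\smallskip\noindent
This is a Borel set. Indeed, the matrix elements of the projections onto the
bound states (by the RAGE theorem) and onto the ground states are iterated
limits of continuous functions of $e$. It suffices to show that $\mathcal E$
has measure zero. Then \eqref{exact} follows from Theorem \ref{th2} (b), on
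letting $a$ run over all indices and $B$ over all rational balls.

Put $W=\sum_{b\in\vB,\,b\not\le a}1_{\{|x^b|<\ell\}}$. Adding real multiples of
$W$ to $H(e)$ moves $e$ along a line, and changes neither $H^a(e)$ nor
condition (i). By Fubini's theorem we may restrict ourselves to one such line
on which (i) holds. Let $\tau=\inf\sigma(H^a(e))$.

This line contains an operator $H'\ge\tau$. To see this, take a partition
$\chi_1^2+\chi_2^2=1$ with bounded gradients, such that $\chi_2=1$ where $W=0$,
and $|x^b|\ge\ell-1$ on $\supp\chi_2$ for all $b\in\vB$ with $b\not\le a$. By
(P), the last inequality then holds for all $b\not\le a$. So $I_a(e)\ge-CW$ on
$\supp\chi_2$. Also $\chi_1^2+\sum|\nabla\chi_j|^2\le CW$, and the IMS formula
gives $H(e)\ge\tau-CW$.

Suppose that $\mathcal E$ meets the line in a set of positive measure. Then
there are $\ep>0$ and a set $\mathcal Z\subset\bR$ of positive measure such
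that $k(H'+sW)\ge\kappa_a+\ep$ for $s\in\mathcal Z$. For $y>0$ and $\Im s\le0$
put
\[
H_{s,y}=H'+sW-iy\chi,\qquad k_y(s)=k(H_{s,y}).
\]
These operators belong to $\vA_\infty$, satisfy (P), and have no real
eigenvalue. By Lemma \ref{stab}, $k_y\ge\kappa_a+\ep$ on $\mathcal Z$.

Let $\Im s<0$. By (P), each subsystem $b\not\le a$ contains one of the terms of
$sW$. By unique continuation it has no real eigenvalue. Theorem \ref{th2} (b)
and (i) therefore give
\begin{equation}\label{kge}
k_y\ge\kappa_a\quad\text{on }\bC_-.
\end{equation}
For each $t>0$, the function $s\mapsto-\log\|\chi e^{-itH_{s,y}}\chi\|$ is
superharmonic on $\bC$ and nonnegative for $\Im s\le0$. On $\bC_-$ it dominates
the Poisson integral of its boundary values and its means over disks. By
Fatou's lemma, $k_y$ has the same two properties. The first one, used near a
density point of $\mathcal Z$, shows that $k_y>\kappa_a$ on a nonempty open
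subset of $\bC_-$. The second one and \eqref{kge} show that the interior of
$\{k_y>\kappa_a\}$ is closed in $\bC_-$. Hence
\begin{equation}\label{kgt}
k_y(s)>\kappa_a\qquad\text{for all }s\in\bC_-\text{ and }y>0.
\end{equation}

Let $u$ be the normalized indicator function of a product of balls contained in
$B$, and put
\[
F_T(s)=\big\langle e^{-T(s(H'-\tau)+W+\chi)}u,u\big\rangle,\qquad\Re s\ge0.
\]
Since $H'\ge\tau$ and $W+\chi\ge0$, this function is continuous, holomorphic
for $\Re s>0$, and bounded by $1$. For $t>0$,
\[
|F_T(\pm it)|\le\|\chi\exp(-iTt\,H_{-i/t,\,1/t})\chi\|.
\]
We apply Poisson's inequality to $\log|F_T|$ at $s=1$, and use Fatou's lemma
and \eqref{kgt}. This gives
\begin{align*}
\liminf_{T\to\infty}\big(-T^{-\beta}\log F_T(1)\big)
&\ge\frac2\pi\int_0^\infty k_{1/t}(-i/t)\,\frac{t^\beta\,dt}{1+t^2}\\
&>\frac{2\kappa_a}\pi\int_0^\infty\frac{t^\beta\,dt}{1+t^2}
=\frac{\kappa_a}{c_\beta}=S(g(a)).
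\end{align*}
This contradicts Lemma \ref{heat} for the selfadjoint operator $H'+W+\chi$,
whose subsystem $a$ is $H^a(e)$. Hence $\mathcal E$ has measure zero. \qed

\begin{thebibliography}{99}

\bibitem{AW} M. Aafarani, X. P. Wang, Gevrey estimates of the resolvent and
sub-exponential time-decay for the heat and Schr\"odinger semigroups. II,
J. Differential Equations 316 (2022); hal-02971909.

\bibitem{AC} J. Aguilar, J. M. Combes, A class of analytic perturbations for
one-body Schr\"odinger Hamiltonians, Comm. Math. Phys. 22 (1971), 269--279.

\bibitem{BT} M. S. Baouendi, F. Treves, A property of the functions and
distributions annihilated by a locally integrable system of complex vector
fields, Ann. of Math. 113 (1981), 387--421.

\bibitem{CS} R. Carmona, B. Simon, Pointwise bounds on eigenfunctions and wave
packets in $N$-body quantum systems. V, Comm. Math. Phys. 80 (1981), 59--98.

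\bibitem{Ch} T. Christiansen, Several complex variables and the distribution of
resonances in potential scattering, Comm. Math. Phys. 259 (2005), 711--728.

\bibitem{FS} S. Fournais, E. Skibsted, Zero energy asymptotics of the resolvent
for a class of slowly decaying potentials, Math. Z. 248 (2004), 593--633.

\bibitem{Ge} C. G\'erard, Distortion analyticity for $N$-particle Hamiltonians,
Helv. Phys. Acta 66 (1993), 216--225.

\bibitem{Gr} G. M. Graf, Asymptotic completeness for $N$-body short-range
quantum systems: a new proof, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{Gri} D. K. Gridnev, Bound states at threshold resulting from Coulomb
repulsion, arXiv:1112.1234.

\bibitem{Hu} W. Hunziker, Distortion analyticity and molecular resonance
curves, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 45 (1986), 339--358.

\bibitem{JK} A. Jensen, T. Kato, Spectral properties of Schr\"odinger operators
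and time-decay of the wave functions, Duke Math. J. 46 (1979), 583--611.

\bibitem{JMP} A. Jensen, E. Mourre, P. Perry, Multiple commutator estimates and
resolvent smoothness in quantum scattering theory, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. 41 (1984), 207--225.

\bibitem{Na} S. Nakamura, Low energy asymptotics for Schr\"odinger operators
with slowly decreasing potentials, Comm. Math. Phys. 161 (1994), 63--76.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV,
Academic Press, 1978.

\bibitem{SW} E. Skibsted, X. P. Wang, Spectral analysis of $N$-body
Schr\"odinger operators at two-cluster thresholds, arXiv:2304.11904.

\bibitem{Wa} X. P. Wang, Gevrey estimates of the resolvent and sub-exponential
time-decay of solutions, arXiv:1704.04436.

\bibitem{Y1} D. Yafaev, The low energy scattering for slowly decreasing
potentials, Comm. Math. Phys. 85 (1982), 177--196.

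\bibitem{Y2} D. Yafaev, Radiation conditions and scattering theory for
$N$-particle Hamiltonians, Comm. Math. Phys. 154 (1993), 523--554.

\bibitem{Yo} K. Yosida, Functional Analysis, 6th ed., Springer, 1980.

\end{thebibliography}
\end{document}
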